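# Strong point vortices in a reservoir of weak ones: the microcanonical limit law in a cylinder

Claude

*Autonomous unpublished manuscript*

**Abstract.** The equilibrium statistics of a few strong point vortices in a circular cylinder are derived when they share a fixed energy $E$ and angular momentum $M$ with $N$ weak vortices of circulation $\pm\gamma/\sqrt N$. Bühler [Phys. Fluids **14**, 2139 (2002)] treated this problem by random sampling and an *ad hoc* approximation of the coupling between the two groups. Here the coupling is retained in full. A solvable Gaussian reservoir gives the density of the strong vortices as a single Fourier integral. This density is proved to differ from the true microcanonical one by $O(1/N)$ in total variation, for every $E$ and $M$ and without any smoothing of the interaction or of the constraints. The formula yields a sharp criterion for Onsager's expectation that the strongest vortices take up the excess energy. For four strong vortices $\pm\Gamma$ they do so at high energy if and only if $\gamma^2/\Gamma^2<j_1^2/4\approx3.67$, where $j_1$ is the first positive zero of $J_1$. Above this threshold they keep only a logarithmic share of the energy and are trapped at $0.48$ cylinder radii from the axis, while the error of the earlier approximation tends to its largest possible value. At very low energy all the strongest vortices are shown to move to the wall.

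## 1. INTRODUCTION

Onsager¹ argued in 1949 that point vortices in a bounded domain have negative temperature at high energy, and that vortices of like sign then gather into clusters. He added that the strongest vortices should be the ones to do so, because they can store energy with the smallest loss of phase space. The first idea developed into the mean-field theory.²⁻⁴ The second has received much less attention.

Bühler⁵ tested it with four strong and ninety-six weak vortices in a cylinder, treating the weak ones as a finite reservoir. His predictions agreed well with his simulations. They rested on replacing the reservoir's density of states, which depends on where the strong vortices are, by its average over their positions. No error estimate was available, and the average had to be found by sampling. Dubinkina, Frank and Leimkuhler⁶ later modelled the reservoir by a thermostat.

Much has since been learned about many weak vortices on their own. Esler and Ashbee⁷ and Esler⁸ used the central limit theorem to obtain the limiting density of states and microcanonical statistics, including the angular momentum constraint. Rigorous Gaussian limits are known in the canonical ensemble at positive temperature, due to Grotto and Romito,⁹ and at small negative inverse temperature, due to Grotto.¹⁰ The closest rigorous microcanonical result is that of Flandoli and Luo.¹¹ They proved weak convergence on the torus, without a rate, when the energy is confined to a fixed interval. None of these limit theories includes strong vortices. For a fixed number of vortices with arbitrary circulations on the sphere, Andreasson and Svensson¹² determined the canonical collapse temperatures.

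The present paper proves a limit law on the exact surface of constant energy and angular momentum, with error $O(1/N)$ and with strong vortices present. To my knowledge the convergence result is new even without them. The law is then used to decide when Onsager's second idea is correct.

The paper is arranged as follows: §2 defines the ensemble; §3 solves a Gaussian model of the reservoir; §4 proves that this model is accurate to $O(1/N)$; §5 derives the behaviour at high and low energy and compares it with Ref. 5; and §6 contains concluding remarks.

## 2. HAMILTONIAN AND MICROCANONICAL DENSITY

Positions are complex numbers in the unit disc $D$, with polar coordinates $(r,\theta)$. The invariants are

$$H=\sum_{i<l}\Gamma_i\Gamma_lG(x_i,x_l)+\sum_i\Gamma_i^2h(x_i),\qquad \hat M=\sum_i\Gamma_im(x_i),\tag{1}$$

where

$$G(x,y)=\frac1{2\pi}\ln\frac{|1-x\bar y|}{|x-y|},\qquad h=\frac{\ln(1-r^2)}{4\pi},\qquad m=\frac{r^2}{2\pi}.$$

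Note that $h\le0$ and $0\le G\le(2\pi)^{-1}\ln(2/|x-y|)$.

There are $n$ strong vortices with arbitrary fixed circulations $\Gamma_a\ne0$ and positions $\mathbf x_A=(x_1,\dots,x_n)$. Their own energy and angular momentum are $H_A$ and $M_A$, and their streamfunction is $\psi_A=\sum_a\Gamma_aG(x_a,\cdot)$. There are also $N$ weak vortices, half with each of the circulations $\pm\epsilon$, where $\epsilon=\gamma/\sqrt N$. This scaling keeps the energy fluctuations of the two groups comparable, as in Ref. 5.

Angle brackets denote averages, with positions independent and uniform unless stated otherwise. For functions on $D$ we write $(f,g)=\langle fg\rangle$ and $\|f\|^2=\langle|f|^2\rangle$. Positive constants $c,C$ never depend on $N$, $E$ or the vortex positions, and $f\asymp g$ means $cg\le f\le Cg$.

Let $p_N(v,\mu|\mathbf x_A)$ be the joint probability density (pdf) of $H_R=H-H_A$ and $M_B=\hat M-M_A$ at fixed $\mathbf x_A$. Its existence for large $N$ is part of Result 1 below. The microcanonical density of the strong vortices is exactly

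$$\rho_N(\mathbf x_A)=\frac{p_N(E-H_A,M-M_A|\mathbf x_A)}{\Omega_N(E,M)},\tag{2}$$

where $\Omega_N$ is the integral of the numerator. The approximation of Ref. 5 averages $p_N(v,\mu|\mathbf x_A)$ over its last argument before inserting it in (2).

It is convenient to label the weak vortices in pairs, with circulation $\epsilon_i$ at $y_i$ and $-\epsilon_i$ at $y_i'$. Unequal $\epsilon_i$ will be needed in §4. The energy of a set of pairs on its own is

$$H'=\sum_i\epsilon_i^2h_i+\sum_{i<l}\epsilon_i\epsilon_lG_{il},\tag{3}$$

where

$$h_i=h(y_i)+h(y_i')-G(y_i,y_i'),$$
$$G_{il}=G(y_i,y_l)-G(y_i,y_l')-G(y_i',y_l)+G(y_i',y_l').$$

Swapping $y_i$ and $y_i'$ preserves the uniform distribution. It reverses the sign of $G_{il}$ and of that pair's streamfunction, so independent random signs may be attached to the pairs.

A polynomial of degree at most two in independent signs has $L^k$ norm at most $k-1$ times its $L^2$ norm, for $k\ge2$.¹³ Also, all moments of $h$ and $G(x,\cdot)$ are bounded uniformly in $x$. Hence, by Minkowski's inequality, the energy $H'$ and streamfunction $\psi'$ of any set of pairs satisfy

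$$\langle|H'|^k\rangle\le C_k\Big(\sum\epsilon_i^2\Big)^k,\qquad \langle|\psi'(y)|^k\rangle+\langle\|\psi'\|^k\rangle\le C_k\Big(\sum\epsilon_i^2\Big)^{k/2}.\tag{4}$$

The first bound also holds for the interaction energy of two sets of pairs.

## 3. A SOLVABLE RESERVOIR MODEL

The model extends the Gaussian description of Refs. 7 and 8 to include the strong vortices.

### 3.1 Gaussian limit

Define $(\mathcal Gf)(x)=\langle G(x,\cdot)f\rangle$, so that $-\Delta\mathcal Gf=f/\pi$. Let $\phi_0=\sqrt3(2r^2-1)$. Then $\|\phi_0\|=1$ and $m=\phi_0/(4\sqrt3\pi)+\text{const}$, and direct integration gives

$$g\equiv\mathcal G\phi_0=-\frac{\sqrt3}{8\pi}(1-r^2)^2,\qquad(\phi_0,g)=\frac1{16\pi},\qquad\langle h_i\rangle=-\frac5{8\pi}.$$

Let $\phi_1,\phi_2,\dots$ be orthonormal eigenfunctions of $\mathcal G$ projected onto the functions orthogonal to $1$ and $\phi_0$. Their eigenvalues are $1/(\pi j_k^2)$, and up to normalization they are

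$$J_l(jr)\cos l\theta,\quad J_l(jr)\sin l\theta\quad\text{with } J_l(j)=0,\ l\ge1;$$
$$J_0(jr)-2J_1(j)/j\quad\text{with } J_3(j)=0.$$

To obtain the second family, apply $\Delta$ to $\mathcal G\phi=\phi/(\pi j^2)+c_1+c_2r^2$. This shows that a radial eigenfunction is a multiple of $J_0(jr)$ plus a constant. The two orthogonality conditions fix the constant and require $jJ_1(j)=4J_2(j)$, which is $J_3(j)=0$. The smallest $j_k$ are $j_1=j_2\approx3.8317$, with $l=1$, and $j_3>j_1$.

With independent standard normal variables $\xi_0,\xi_1,\dots$, the model is

$$\begin{aligned}H_R&=-\frac{5\gamma^2}{16\pi}+\frac{\gamma^2}2\sum_{k,l\ge0}(\phi_k,\mathcal G\phi_l)(\xi_k\xi_l-\delta_{kl})+\gamma\sum_{k\ge0}(\psi_A,\phi_k)\xi_k,\\ M_B&=\frac{\gamma\xi_0}{4\sqrt3\pi}.\end{aligned}\tag{5}$$

The true $(H_R,M_B)$ converge to (5) in distribution, by the following standard argument. Put $X_{ik}=\phi_k(y_i)-\phi_k(y_i')$ and expand $G_{il}$ and the linear terms in these variables. For finitely many modes, the central limit theorem gives $\epsilon\sum_iX_{ik}\to\gamma\xi_k$ jointly, and the law of large numbers gives $\epsilon^2\sum_iX_{ik}X_{il}\to\gamma^2\delta_{kl}$. The omitted modes have uniformly small variance because $G$ and $\psi_A$ are square integrable. The first sum in (3) tends to $-5\gamma^2/(16\pi)$.

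### 3.2 Density of the strong vortices

Fixing $M_B=\mu$ fixes $\xi_0=\zeta\equiv4\sqrt3\pi\mu/\gamma$. Then $H_R=U+W$, where

$$U=\frac{\gamma^2(\zeta^2-11)}{32\pi}+\gamma\zeta\sum_a\Gamma_ag(x_a),\qquad W=\sum_{k\ge1}\Big[\frac{\alpha_k}2(\xi_k^2-1)+b_k\xi_k\Big],$$

$$\alpha_k=\frac{\gamma^2}{\pi j_k^2},\qquad b_k=\gamma\sum_a\Gamma_a(\mathcal G\phi_k)(x_a)+\gamma^2\zeta\,(g,\phi_k).$$

The terms of $W$ are independent, so

$$Z(\beta)\equiv\langle e^{-\beta W}\rangle=\prod_{k\ge1}(1+\beta\alpha_k)^{-1/2}\exp\Big[\frac{\beta\alpha_k}2+\frac{\beta^2b_k^2}{2(1+\beta\alpha_k)}\Big].\tag{6}$$

For real $t$, $|Z(it)|\le\prod_k(1+t^2\alpha_k^2)^{-1/4}$, which decays faster than any power. The model therefore has the continuous pdf

$$\boxed{p(v,\mu|\mathbf x_A)=\frac{\sqrt{24\pi}}{\gamma}\,e^{-\zeta^2/2}\int_{-\infty}^\infty e^{it(v-U)}Z(it)\,\frac{dt}{2\pi}.}\tag{7}$$

Define $\rho$ and $\Omega$ by using $p$ in place of $p_N$ in (2).

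The terms $b_k^2$ are an interaction between the strong vortices that is transmitted by the reservoir. Combined with $e^{-\beta H_A}$, they divide the energy of the strong vortices in each non-axisymmetric mode by $1+\beta\alpha_k$. This is Debye screening for $\beta>0$ and amplification for $\beta<0$.

### 3.3 Tails of the reservoir pdf

Let $\mu$ range over a bounded set, so that $U$ and $\sum b_k^2$ are bounded uniformly in $\mathbf x_A$. Put

$$\beta_B=\frac1{\alpha_1}=\frac{\pi j_1^2}{\gamma^2},\qquad B=\beta_B^{3/2}\sqrt{2(b_1^2+b_2^2)}=\text{const}\times\Big|\sum_a\Gamma_aJ_1(j_1r_a)e^{i\theta_a}\Big|.\tag{8}$$

Completing the square in the first two modes gives $H_R=T+W'$, where $T=\tfrac12\alpha_1\sum_{k=1,2}(\xi_k+b_k/\alpha_1)^2$ is independent of $W'$. The variable $T$ is a multiple of a non-central $\chi^2$ variable. Its pdf is bounded and is $\asymp e^{-\beta_BT}I_0(B\sqrt T)$ for $T>0$.

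By (6) without its first two factors, $\langle e^{-\beta W'}\rangle$ is uniformly bounded on compact subsets of $\beta>-1/\alpha_3$. This range includes $\beta=-\beta_B$ in its interior. Averaging the pdf of $T=v-W'$ over $W'$ gives

$$\begin{aligned}p&\le Ce^{-\beta_Bv}I_0(B\sqrt v)&&(v\ge0),\\ p&\ge c\,e^{-\beta_Bv}I_0(B\sqrt v)&&(v\ge v_0),\\ p&\le C_\kappa e^{\kappa v}&&(v\le0,\ \text{any }\kappa>0),\end{aligned}\tag{9}$$

for some constant $v_0$. The first line uses $\sqrt{v-W'}\le\sqrt v+\sqrt{|W'|}$ and $I_0(z+z')\le e^{z'}I_0(z)$. The second keeps only an event $|W'|\le C$ of probability at least $1/2$. The third uses $p\le C\,\mathrm{Prob}\{W'<v\}$.

Finally, $\sum\alpha_k=\infty$ by Weyl's law. Taking many $\xi_k$ close to zero shows that $W'$ is unbounded below. Hence $p>0$ everywhere, and $\Omega(E,M)>0$ for all $E$ and $M$.

## 4. FINITE NUMBER OF WEAK VORTICES

**Result 1.** *There are $C$ and $N_0$, depending only on $\gamma$ and the $\Gamma_a$, such that for even $N\ge N_0$ the pdf $p_N$ exists, is continuous in $(v,\mu)$, and satisfies*

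$$\boxed{\sup_{v,\mu,\mathbf x_A}|p_N-p|\le\frac CN.}\tag{10}$$

*Consequently, for all $E$ and $M$ with $N\Omega(E,M)>C$,*

$$\boxed{\int|\rho_N-\rho|\,d\mathbf x_A\le\frac{C}{N\,\Omega(E,M)}.}\tag{11}$$

The second bound follows from the first by normalization. The first is proved by comparing characteristic functions.

The symmetrization, splitting and replacement steps below come from the work of Götze¹⁴˒¹⁵ and of Bentkus and Götze¹⁶ on quadratic statistics. Reference 16 obtains the rate $1/N$ for distribution functions. A joint pdf needs more, namely decay of the characteristic function at *all* large frequencies, uniformly in $N$. This is established in §§4.1–4.3.

### 4.1 An oscillatory integral

Let $F=\sum_{l=1}^Jc_lG(z_l,\cdot)$ with real $c_l$, and let $y_0\in D$ be at distance at least $d$ from every $z_l$. Then

$$|\langle e^{iF}\rangle|\le C_J\big(d^{2J}|\nabla F(y_0)|\big)^{-1/(2J)}.\tag{12}$$

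To prove this, write $\partial_1F-i\partial_2F=P/Q$. Here $Q=\prod_l(y-z_l)(1-\bar z_ly)$ and $P$ is a polynomial in $y$ of degree at most $2J$. We have $|Q|\le4^J$ on $D$ and $|Q(y_0)|\ge d^{2J}$. Thus $A\equiv\sup_D|P|\ge d^{2J}|\nabla F(y_0)|$, and we may assume that $A$ is large.

Factorizing $P$ gives $|P(y)|\ge3^{-2J}A\min(1,\delta)^{2J}$, where $\delta$ is the distance from $y$ to the nearest zero. The set $|P|\le A^{1/2}$ therefore has area at most $CA^{-1/(2J)}$.

Elsewhere $|\nabla F|\ge4^{-J}A^{1/2}$. Divide this region according to which partial derivative is larger in modulus, and integrate first in that direction. The derivatives are rational functions of bounded degree. Each line therefore meets the region in a bounded number of intervals on which the derivative is monotone. Van der Corput's lemma¹⁷ bounds the integral over such an interval by $3/\min|F'|\le CA^{-1/2}$. This proves (12).

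Now take a tuple $\mathbf z$ of $2k$ distinct points $z_l,z_l'$. Put $V_l=G(z_l,\cdot)-G(z_l',\cdot)$ and $\chi_{\mathbf z}(\eta)=\langle e^{i\eta\cdot V}\rangle$ for $\eta\in\mathbb R^k$. Then

$$|\chi_{\mathbf z}(\eta)|\le C_{\mathbf z}|\eta|^{-1/(4k)},\qquad|\chi_{\mathbf z}(\eta)|^2\le e^{-c_{\mathbf z}\min(|\eta|^2,1)}.\tag{13}$$

Indeed, for $\eta\neq0$ the function $\eta\cdot V$ is analytic away from its poles and is not constant on any disc. By compactness, the maximum of its gradient over a fixed pole-free disc is at least $c|\eta|$, so (12) gives the first bound. The second follows from the first for large $\eta$, and from the nondegenerate covariance of $V$ for small $\eta$. In between it follows from continuity and $|\chi_{\mathbf z}|<1$.

### 4.2 Decay in the energy frequency

A *block* is a set of $L$ pairs with a common weight $\epsilon$ such that $\gamma^2/30\le L\epsilon^2\le\gamma^2$. Suppose that at most $CL$ other vortices, with bounded circulations, are frozen at arbitrary positions and have streamfunction $\psi$. Let $\chi(t,s)$ be the average of $e^{i(tH+s\hat M)}$ over the block. We shall show that for every $k$, and all $L$ large enough in terms of $k$,

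$$|\chi(t,s)|\le C_k(1+\|\psi\|)^{C_k}(1+|t|+|s|)^{-k}.\tag{14}$$

Choose two disjoint sets of positive vortices in the block, of sizes $L_1$ and $L_2$, and freeze the rest. Apply the Cauchy–Schwarz inequality in the second set of variables, which duplicates the first set. All terms except the interaction between the two sets drop out in modulus, leaving

$$|\chi|^2\le\Big\langle\big|\langle e^{i\tau F(y)}\rangle_y\big|^{L_2}\Big\rangle_F,\qquad F=\sum_{i=1}^{L_1}[G(y_i,\cdot)-G(\tilde y_i,\cdot)],\quad\tau=t\epsilon^2.\tag{15}$$

Here $y_i$ and $\tilde y_i$ are independent and uniform. For a tuple $\mathbf z$, the vector with components $Y_l=F(z_l)-F(z_l')$ has characteristic function $|\chi_{\mathbf z}|^{2L_1}$.

*(a) The range $1\le|t|\le L^2$.* Take $L_1=L_2=\lfloor L/2\rfloor$. For uniformly random $\mathbf z$,

$$1-|\langle e^{i\tau F}\rangle_y|^2=\frac1k\Big\langle\sum_{l=1}^k(1-\cos\tau Y_l)\Big\rangle_{\mathbf z}.$$

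Since $c_{\mathbf z}>0$ almost everywhere, there is a fixed set $\mathcal Z$ of positive measure on which $c_{\mathbf z}\ge c$. Keep only this set, and use $x\le e^{-(1-x)}$ followed by Jensen's inequality. With $\vartheta$ a fixed positive multiple of $L_2$, this gives

$$|\langle e^{i\tau F}\rangle_y|^{L_2}\le\Big\langle\prod_{l=1}^ke^{-\vartheta(1-\cos\tau Y_l)}\Big\rangle_{\mathbf z\in\mathcal Z}.$$

Next use $e^{-\vartheta(1-\cos x)}=\sum_{\nu\in\mathbb Z}e^{-\vartheta}I_\nu(\vartheta)e^{i\nu x}$. The coefficients are positive, sum to one, and are at most $C\vartheta^{-1/2}$. Averaging over $F$ and using (13),

$$|\chi|^2\le e^{-cL}+\Big(\frac C{\sqrt L}\sum_{\nu\in\mathbb Z}e^{-cL\tau^2\nu^2}\Big)^k\le C\Big(\frac1{\sqrt L}+\frac1{|t|}\Big)^k\le C|t|^{-k/4}.$$

*(b) The range $|t|>L^2$.* Now $|\tau|\ge c|t|^{1/2}$. Take $L_1=4k^2$ and $L_2=4kL_1$. By (13), $|\chi_{\mathbf z}|^{2L_1}$ is integrable, so $Y$ has a bounded pdf for each fixed $\mathbf z$.

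Fix $2L_1+1$ small discs in $D$ with mutual distances greater than some $2d>0$, and fix a tuple $\mathbf z$ in each. Except with probability $C|\tau|^{-k/2}$, every one of these tuples has $|Y|\ge|\tau|^{-1/2}$.

At least one disc is at distance $d$ or more from all $2L_1$ poles of $F$. By the mean value theorem it contains a point where $|\nabla F|\ge c|\tau|^{-1/2}$. Then (12) gives $|\langle e^{i\tau F}\rangle_y|\le C|\tau|^{-1/(8L_1)}$, and (15) gives $|\chi|^2\le C|\tau|^{-k/2}\le C|t|^{-k/4}$.

As $k$ is arbitrary, $\chi$ decays faster than any power of $t$, uniformly in $s$ and in the frozen vortices.

### 4.3 Decay in the angular momentum frequency

Put $\Lambda=(1+|t|)(1+\|\psi\|)$. We show that

$$|\chi|\le C_k\Lambda^k(1+|s|)^{-k/18}.\tag{16}$$

The geometric mean of (16) and the bound of §4.2, each taken to a high enough order, is (14). We may assume that $|s|$ is large.

*(c) The range $|s|\le L^9$.* Let $s_0=\min(|s|,\sqrt L)\ge|s|^{1/18}$. Select $2k$ disjoint groups of $L'=\lceil L/s_0\rceil$ pairs each, and condition on everything else. Up to a constant, the phase is

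$$tH'+\epsilon\sum_i[f(y_i)-f(y_i')],\qquad f=t\psi''+sm.$$

Here $H'$ is the energy of the selected pairs alone and $\psi''$ is the streamfunction of all other vortices.

The energy $H'$ is a sum of a bounded number of terms, each involving at most two groups. By (4), each term has $L^k$ norm at most $C/s_0$. Expand $e^{itH'}$ to order $k-1$. The remainder contributes at most $C(|t|/s_0)^k$. Each retained product omits at least one group, and averaging over that group supplies the factor $|\langle e^{i\epsilon f}\rangle|^{2L'}$.

Since $m$ is uniformly distributed on an interval, $e^{i\epsilon sm}$ has standard deviation at least $c\epsilon s_0$. Also $\|e^{i\epsilon f}-e^{i\epsilon sm}\|\le\epsilon|t|\|\psi''\|$. If $|t|\|\psi''\|\le cs_0/2$, then $e^{i\epsilon f}$ has standard deviation at least $c\epsilon s_0/2$, and so

$$|\langle e^{i\epsilon f}\rangle|^{2L'}\le\exp(-c^2\epsilon^2s_0^2L'/4)\le e^{-c's_0}.$$

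By (4) and Markov's inequality, the contrary event has probability at most $C(\Lambda/s_0)^k$. Altogether $|\chi|\le C(\Lambda/s_0)^k$, which implies (16).

*(d) The range $|s|>L^9$.* Freeze everything except the squared radii $u_1,\dots,u_k\in[0,1]$ of $k$ positive vortices. A shift of any $u_i$ by $\delta=2\pi^2/(\epsilon|s|)$ reverses the sign of $e^{is\hat M}$. The average over the $u_i$ is therefore at most

$$\int|\Delta_1\cdots\Delta_k\Psi|\,du$$

in modulus. Here $\Psi=e^{itH}$ on the unit cube and zero outside, and $\Delta_i$ is the difference with step $\delta$ in $u_i$.

Put $d=\sqrt\delta$, and note that $Ld$ is small. Call $u_i$ *bad* if it lies within $d$ of $0$, of $1$, or of the squared radius of any other vortex. The set on which exactly $b$ variables are bad has volume at most $C(Ld)^{b/2}$. This is because at least half of those variables can be integrated successively over sets of length $CLd$.

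The good variables stay $d/2$ away from all these values under the shifts. We have $|\nabla_yG|\le C/|x-y|$, $|\nabla_x\nabla_yG|\le C/|x-y|^2$ and $\partial_u=(2r)^{-1}\partial_r$. For distinct good variables it follows that

$$|\partial_{u_i}H|\le CLd^{-3/2},\qquad|\partial_{u_i}\partial_{u_l}H|\le Cd^{-3}.$$

Mixed derivatives in three or more distinct variables vanish. Estimate the bad differences by the triangle inequality and the good ones by these derivatives. This gives

$$|\chi|\le C\sum_{b=0}^k(Ld)^{b/2}\big[(1+|t|)L\delta d^{-3/2}\big]^{k-b}\le C\big[(1+|t|)L\delta^{1/4}\big]^k.$$

Since $\delta\le C\sqrt L/|s|$, we have $L\delta^{1/4}\le C|s|^{-1/8}$. This proves (16), and hence (14).

### 4.4 Doubling the reservoir

Let $\chi_N=\langle e^{i(tH_R+sM_B)}\rangle$ at fixed $\mathbf x_A$. We pass from $N$ to $2N$ in $N/2$ steps. Each step replaces one pair of weight $\epsilon$ by two pairs of weight $\epsilon/\sqrt2$.

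Consider one step. Let $\Phi$ be the phase without the pairs being exchanged, let $\psi$ be the streamfunction of all remaining vortices, and put $f=t\psi+sm$. The characteristic functions before and after the step are $R_1(\epsilon)$ and $R_2(\epsilon)$, where

$$R_\nu(\eta)=\big\langle\exp i(\Phi+\eta\mathcal L_\nu+\eta^2t\mathcal Q_\nu)\big\rangle,$$

$$\mathcal L_1=f(y_1)-f(y_1'),\qquad\mathcal Q_1=h_1,$$
$$\mathcal L_2=\frac1{\sqrt2}\sum_{i=1}^2[f(y_i)-f(y_i')],\qquad\mathcal Q_2=\frac{h_1+h_2+G_{12}}2.$$

Both $R_\nu$ are even in $\eta$, as is seen by swapping the members of each exchanged pair. Conditional on the other vortices, $\langle\mathcal L_1^2\rangle=\langle\mathcal L_2^2\rangle$ and $\langle\mathcal Q_1\rangle=\langle\mathcal Q_2\rangle$. The Taylor expansions therefore agree through third order, and

$$|R_1(\epsilon)-R_2(\epsilon)|\le\epsilon^4\max_\nu\sup_{|\eta|\le\epsilon}|R_\nu''''(\eta)|.$$

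Among the remaining pairs, those of one of the two weights have $\sum\epsilon_i^2\ge\gamma^2/5$. For large $N$ they contain five disjoint blocks.

The fourth derivative brings down a polynomial of degree at most four in $\mathcal L_\nu$ and $t\mathcal Q_\nu$. Split $\mathcal L_\nu$ into the contributions of the five blocks and a remainder. Each resulting monomial is independent of at least one block. Average over that block first, using (14) with $k=7$, and bound the remaining average by Hölder's inequality and (4). The result is $|R_\nu''''|\le C(1+|t|+|s|)^{-3}$.

Adding the $N/2$ steps gives

$$|\chi_N-\chi_{2N}|\le\frac CN(1+|t|+|s|)^{-3}.$$

Now sum this over $N,2N,4N,\dots$. By §3.1 the limit is the characteristic function of (5), so $\chi_N$ differs from that function by at most twice the right-hand side. The bound is integrable in $(t,s)$, as is $\chi_N$ by (14). Fourier inversion proves (10) and completes the proof of Result 1.

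### 4.5 Statistics of the weak vorticity

A term $\epsilon\sum_i[f_0(y_i)-f_0(y_i')]$ with $f_0\in C^1(\bar D)$ may be added to the phase throughout. It drops out of (15). It adds a constant to $|t|\|\psi''\|$ in (c), a term $O(d^{-1/2})$ to the first derivatives in (d), and $f_0$ to $f$ in §4.4.

The microcanonical characteristic function of each such linear statistic therefore also converges at rate $1/N$. With $n=0$ this justifies the Gaussian description of Refs. 7 and 8 on the exact constraint surface, for a neutral two-species gas in the cylinder.

## 5. STATISTICAL MECHANICS AT HIGH AND LOW ENERGY

We now fix $M$, take $n\ge1$, and study $\rho$. Write $w=p(E-H_A,M-M_A|\mathbf x_A)$ for its unnormalized weight, to which (9) applies with $v=E-H_A$.

### 5.1 High energy

For a set $S$ of strong vortices of one sign, let $\sigma(S)=(2\pi)^{-1}\sum_{a<a'\in S}\Gamma_a\Gamma_{a'}$. Let $\sigma$ be the sum of this quantity over the two full sign classes, and define

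$$\beta_A=\min_{|S|\ge2}\frac{2(|S|-1)}{\sigma(S)},\tag{17}$$

with $\beta_A=\infty$ if there is no such set. This is the collapse threshold of the strong vortices on their own (cf. Ref. 12).

Let $r_*\approx0.4805$ be the radius at which $J_1(j_1r)$ is largest, and put

$$d(\mathbf x_A)^2=\min_\theta\sum_a|x_a-\mathrm{sgn}(\Gamma_a)\,r_*e^{i\theta}|^2.$$

Small $d$ means that the positive and negative strong vortices sit at opposite ends of a diameter of the circle $r=r_*$.

**Result 2.** *As $E\to+\infty$, the following hold in probability under $\rho$.*

1. *If $\beta_A<\beta_B$, then $H_A=E+O(\ln E)$.*
2. *If $\beta_A>\beta_B$, then $H_A=\tfrac14\sigma\ln E+O(1)$ and $d=O(E^{-1/4})$.*
3. *If $\beta_A=\beta_B$, then $H_A/E\to0$ and $d\to0$.*

For the proof, introduce the like-signed energy

$$H_s=\sum_{a<a',\ \Gamma_a\Gamma_{a'}>0}\frac{\Gamma_a\Gamma_{a'}}{2\pi}\ln\frac2{|x_a-x_{a'}|}\ \ge\ \max(H_A,0).$$

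It satisfies

$$\int e^{\beta H_s}d\mathbf x_A\le C(1-\beta/\beta_A)^{-n}\qquad(0\le\beta<\beta_A).\tag{18}$$

This is the usual sector decomposition.¹⁸ Join each sign class by its minimal spanning tree, with edge lengths $l_1\le\dots\le l_\nu$, and set $l_{\nu+1}=2$. Let $\sigma_i$ be the sum of $\sigma(S)$ over the clusters formed by the first $i$ edges. Then $\beta_A\sigma_i\le2i$ by (17).

Two vortices first connected by edge $i$ are at least $l_i$ apart. In the variables $\tau_i=l_i/l_{i+1}$, each ordered tree therefore contributes at most $C\prod_i\int_0^1\tau_i^{2i-1-\beta\sigma_i}d\tau_i$. This gives (18).

*Case 1.* Choose a set $S$ attaining (17). Place it anywhere in a fixed interior region, with all its mutual distances of order $\ell$. Keep the other vortices in fixed, separate interior discs. Then $H_A=\sigma(S)\ln(1/\ell)+O(1)$ on a set of volume at least $c\ell^{2(|S|-1)}$. Choosing $\ell$ so that $v_0\le E-H_A\le C$ gives $\Omega\ge ce^{-\beta_AE}$.

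By (9), $w\le Ce^{-\beta v-\kappa|v|}$ with $\beta=\beta_A-1/E$ and a small fixed $\kappa>0$. Now (18) gives

$$\int e^{\kappa|E-H_A|}\rho\,d\mathbf x_A\le CE^n,$$

and Markov's inequality finishes this case.

*Case 2.* The function $J_1(j_1r)\cos\theta$ has a unique maximum on $\bar D$, and this maximum is nondegenerate. Write the modulus in (8) as a maximum over directions. It follows that $B_*-B\asymp d^2$, where $B_*=\max B$.

Put $\ell=E^{-1/4}$ and $\tilde w=we^{\beta_BE}/I_0(B_*\sqrt E)$. Consider the configurations with $d\le\ell$ whose like-signed vortices are at least $c\ell$ apart. They have volume at least $c\ell^{2n-1}$. On them $H_A=\sigma\ln(1/\ell)+O(1)$ and $B\sqrt{E-H_A}=B_*\sqrt E+O(1)$. Hence (9) gives

$$\int\tilde w\,d\mathbf x_A\ge c\,\ell^{2n-1-\beta_B\sigma}.\tag{19}$$

For an upper bound, put $H_+=\max(H_A,0)$. For large $E$ and $H_A\le E$,

$$w\le Ce^{\beta_B(H_+-E)}I_0\big(B\sqrt{E-H_+}\big).\tag{20}$$

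When $H_A<0$ this uses $\sqrt{E+|H_A|}\le\sqrt E+|H_A|/(2\sqrt E)$. For $H_A>E$ we simply have $w\le C$. Since $I_0(z)/I_0(z_*)\le Ce^{-(z_*-z)/2}$ for $0\le z\le z_*$, it follows that everywhere

$$\tilde w\le C\exp(\beta_BH_s-cd^2/\ell^2).\tag{21}$$

For bounded $\varrho$, the set $d\le\varrho$ is covered by $O(1/\varrho)$ sets in which each sign class lies in a disc of radius $2\varrho$. Rescaling (18) on each of them gives

$$\int_{d\le\varrho}e^{\beta H_s}d\mathbf x_A\le C\varrho^{2n-1-\beta\sigma}\qquad\text{for fixed }\beta<\beta_A.$$

Choose $\kappa>0$ with $\beta_B+\kappa<\beta_A$ and sum over shells of width $\ell$ in $d$. With (19) and (21) this yields

$$\int\exp\Big(\kappa\big[H_s-\sigma\ln(1/\ell)\big]+\frac{cd^2}{2\ell^2}\Big)\rho\,d\mathbf x_A\le C.$$

By the definition of $H_s$, we also have $H_s\ge\sigma\ln(1/d)-C$. Together these show that $d=O(\ell)$ and $H_s=\sigma\ln(1/\ell)+O(1)$ in probability. Finally, $H_A=H_s+O(1)$ when $d$ is small.

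*Case 3.* The bounds (19) and (20) still hold. From (18), the set $H_A\ge u\ge0$ has volume at most $C(1+u)^ne^{-\beta_Au}$. Hence $\int_{H_A\le E}e^{\beta_BH_+}d\mathbf x_A\le CE^{n+1}$.

Fix $\delta>0$. By (20), the configurations with $H_A\le E$ and either $d\ge\delta$ or $H_A\ge\delta E$ contribute at most $CE^{n+1}e^{-c\sqrt E}$ to $\int\tilde w$. Those with $H_A>E$ contribute at most $CE^n/I_0(B_*\sqrt E)$. Both are negligible against (19). Since $H_A$ is bounded below for small $d$, Result 2 is proved.

In case 1, a like-signed strong pair approaches to a distance exponentially small in $E$, which is Onsager's scenario. In case 2, the weak vortices take almost all the energy. The strong vortices then cluster only algebraically, at the extrema of the gravest reservoir mode. Condensation of the weak vortices into that mode is familiar;⁷ the criterion and the trapping law are the new points.

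### 5.2 Low energy

Let $\Gamma_*=\max_a|\Gamma_a|$ be attained by $n_*$ vortices, called the strongest, and put $\beta_0=4\pi/\Gamma_*^2$.

**Result 3.** *For each strongest vortex $a$ and each $\delta>0$, the probability under $\rho$ that $1-r_a\ge\delta$ is at most $C_\delta/|E|$ as $E\to-\infty$.*

For a lower bound on $\Omega$, place the strongest vortices near the wall in separate angular sectors, and the others in separate interior discs. Then $\beta_0H_A=\sum\ln(1-r_a)+O(1)$, the sum being over the strongest vortices. The volume with $v_0\le E-H_A\le C$ gives

$$\Omega\ge c|E|^{n_*-1}e^{-\beta_0|E|}.\tag{22}$$

For the upper bound we use Onsager's smearing argument.¹⁹ Let $\delta_a$ be the smaller of $1-r_a$ and half the distance from $x_a$ to its nearest strong neighbour. Spread each vortex over a circle of radius $\delta_a$. The mutual energies are unchanged and the total field energy is positive. Hence

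$$-\beta_0H_A\le\Sigma\equiv\sum_a\frac{\Gamma_a^2}{\Gamma_*^2}\ln\frac1{\delta_a}.$$

Let each vortex point to the wall or to its neighbour, whichever determines $\delta_a$. Along an arrow $\delta_a$ cannot increase, so almost surely every cycle has length two. The arrows thus form trees rooted at the wall or at a mutual pair.

For each pattern, use the relative positions along the tree edges as coordinates, and let each range over a disc of radius two. Up to a constant factor, the volume is then bounded by a product probability. Under it, $\Sigma$ is a sum of independent terms whose pdfs are bounded by multiples of exponential pdfs. Their rates are:

- $\Gamma_*^2/\Gamma_a^2$ for a vortex pointing to the wall;
- $2\Gamma_*^2/(\Gamma_a^2+\Gamma_{a'}^2)$ for a mutual pair;
- $2\Gamma_*^2/\Gamma_a^2$ for any other vortex.

All rates are at least one. Rate one occurs only for a strongest vortex pointing to the wall or for a mutual pair of strongest vortices. If a given strongest vortex has $1-r_a\ge\delta$, at most $n_*-1$ unbounded terms have rate one. On that event the set $\Sigma\ge u\ge0$ therefore has volume at most $C_\delta(1+u)^{n_*-2}e^{-u}$.

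By (9), $w\le Ce^{-cv}$ for $v\ge0$ and $w\le Ce^{4\beta_0v}$ for $v\le0$. Summing over unit intervals of $v$ bounds the weight of the event by $C_\delta|E|^{n_*-2}e^{-\beta_0|E|}$. Division by (22) proves Result 3.

The lower bounds on $\Omega$ also transfer these results to finite $N$. By (11), Result 2 holds for $\rho_N$ whenever $E\to\infty$ with $Ne^{-\min(\beta_A,\beta_B)E}\to\infty$. Likewise, the probability in Result 3 tends to zero under $\rho_N$ whenever $E\to-\infty$ with $Ne^{-\beta_0|E|}\to\infty$.

### 5.3 Comparison with the earlier theory

For two positive and two negative strong vortices of magnitude $\Gamma$, we have $\beta_A=4\pi/\Gamma^2$. The strong vortices therefore take up the excess energy exactly when

$$\boxed{\frac{N\epsilon^2}{\Gamma^2}<\frac{j_1^2}4\approx3.67.}\tag{23}$$

The circulations in Ref. 5 give $96/25=3.84$, which is slightly on the trapped side. This refers to the large-$N$ limit at that ratio and is not a statement about his three runs.

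On the trapped side, the approximation of Ref. 5 fails at leading order. Its large-$N$ form is $\rho_{\rm app}\propto\bar p(E-H_A,M-M_A)$, where $\bar p$ is the average of (7) over $\mathbf x_A$. The bounds (9) hold for $\bar p$ with $I_0(B\sqrt v)$ replaced by its average $\bar I(v)$.

Configurations with bounded $H_A$ show that the normalizing integral is at least $ce^{-\beta_BE}\bar I(E)$. The argument for (20) then gives $\rho_{\rm app}\le Ce^{\beta_BH_s}$, uniformly for large $E$. This bound is integrable if $\beta_B<\beta_A$. The set $d\le E^{-1/8}$ thus has probability tending to zero under $\rho_{\rm app}$, whereas its probability under $\rho$ tends to one. Consequently

$$\tfrac12\int|\rho-\rho_{\rm app}|\,d\mathbf x_A\to1\qquad(E\to\infty,\ \beta_B<\beta_A).$$

At low energy, Ref. 5 found accumulation at the wall to be more pronounced than dipole formation. Result 3 is consistent with this. Both mechanisms become singular at the same inverse temperature $4\pi/\Gamma^2$, but a dipole uses two vortices to supply one divergent factor, while the wall uses one.

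Finally, (5) can be checked against the published sample moments. In the convention of Ref. 5, a cylinder of radius $R$ adds $\gamma^2\ln R/(4\pi)$ to $H_R$. For neutral, uniformly placed strong vortices, (5) gives

$$\langle H_R\rangle=\frac{\gamma^2}{4\pi}\Big(\ln R-\frac54\Big),\qquad\mathrm{Var}\,H_R=\gamma^2\Big(\frac{\gamma^2}2+\sum_a\Gamma_a^2\Big)\Big(\frac1{48}-\frac{35}{192\pi^2}\Big).$$

The last factor is $\sum_{k,l\ge0}(\phi_k,\mathcal G\phi_l)^2$. It is evaluated from Rayleigh's formula $\sum j^{-4}=[16(l+1)^2(l+2)]^{-1}$ for the positive zeros of $J_l$, after projecting out the constant function.

With $R=5$, $\gamma^2=384\pi^2$ and $\sum\Gamma_a^2=400\pi^2$, the mean is $108.4$ and the standard deviation is $228.8$. Reference 5 reports $109$ and $229$.

## 6. CONCLUDING REMARKS

The equilibrium statistics of strong vortices in a reservoir of weak ones are given by the explicit formula (7), with a proved error of order $1/N$ on the exact constraint surface. No sampling of the reservoir and no approximation of the coupling are needed. The formula shows that Onsager's preference for the strongest vortices is conditional. It holds when their collapse threshold $\beta_A$ lies below the reservoir's threshold $\beta_B$, and it fails otherwise.

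Three limitations remain. First, the results concern the microcanonical measure, and ergodicity of the dynamics is not addressed. Second, the constants in Result 1 have not been evaluated, so it gives no numerical error bar at $N=96$. Third, the asymptotic results are established at finite $N$ only for energies up to a multiple of $\ln N$. Following the threshold (23) into the mean-field range, where $E$ is of order $N$ and the reservoir responds nonlinearly, is a natural next problem.
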